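\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{Heat kernels on finite coverings and the number of spectra\\
of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the growth type of the number of closed hyperbolic manifolds
counted up to isospectrality. In every dimension $d\geq4$, those of volume at
most $v$ have between $v^{av}$ and $v^{bv}$ distinct Laplace spectra. This is
the growth that Burger, Gelander, Lubotzky and Mozes found for the number of
isometry classes. The same bounds hold for arithmetic manifolds of dimensions
two and three. The lower bound comes from a theorem valid for every metric: a
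closed Riemannian manifold with large fundamental group has at least $n^{cn}$
pairwise non-isospectral coverings of degree at most $n$, for all large $n$.
The proof recovers a long list of permutations from the Laplace transform of
a difference of two heat traces.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$. Its
\emph{spectrum} is the sequence of eigenvalues of the Laplacian on functions,
with multiplicities. A group is \emph{large} if a subgroup of finite index
maps onto a non-abelian free group. When $\pi_1(M)$ is large, the number of
coverings of $M$ of degree at most $n$ grows like a power of $n^n$. We show
that the number of their spectra does so too, whatever the metric.

\begin{thm}\label{thm:covers}
Suppose that $\pi_1(M)$ is large. Then $M$ has a finite connected covering
$M_1$ such that, for every sufficiently large $n$, the connected $n$-sheeted
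Riemannian coverings of $M_1$ have at least
\[
n^{n/(100d)}
\]
distinct spectra. Consequently there are constants $c,c'>0$ such that the
number of spectra of connected coverings of $M$ of degree at most $n$ lies
between $n^{cn}$ and $n^{c'n}$ for all large $n$.
\end{thm}

The hypothesis holds for surfaces of negative Euler characteristic and, by
Agol \cite[Theorem 9.2]{Ago13}, for all closed hyperbolic $3$-manifolds.

Burger, Gelander, Lubotzky and Mozes \cite{BGLM02} proved that for $d\geq4$
the number of hyperbolic $d$-manifolds of volume at most $v$ lies between
$v^{av}$ and $v^{bv}$. Belolipetsky, Gelander, Lubotzky and Shalev
\cite{BGLS10} obtained such bounds for arithmetic manifolds in every dimension
$d\geq2$. For $d\geq4$, Gelander and Levit \cite{GL14} obtained them for
commensurability classes, improving an exponential lower bound of Raimbault
\cite{Rai13}. Our main application solves the corresponding counting problem
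for isospectrality classes.

\begin{thm}\label{thm:hyperbolic}
Let $S_d(v)$ be the number of distinct spectra of closed connected orientable
hyperbolic $d$-manifolds of volume at most $v$, and let $S_d^{ar}(v)$ be the
same number for the arithmetic ones. For each $d\geq4$ there are $a,b>0$ such
that
\[
v^{av}\leq S_d^{ar}(v)\leq S_d(v)\leq v^{bv}
\]
for all large $v$. For $d=2,3$ bounds of the same form hold for
$S_d^{ar}(v)$.
\end{thm}

In dimensions two and three one restricts to arithmetic manifolds because
there are infinitely many hyperbolic manifolds of bounded volume. For surfaces
the result can be phrased in terms of closed geodesics.

\begin{cor}\label{cor:zeta}
There are $a,b>0$ such that, for all large $g$, the closed orientable
arithmetic hyperbolic surfaces of genus at most $g$ have between $g^{ag}$ and
$g^{bg}$ distinct length spectra, and equally many Selberg zeta functions.
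\end{cor}

We know of no earlier superexponential lower bound for these numbers. Such a
bound does not follow from the count of isometry classes, since distinct
hyperbolic manifolds can be isospectral \cite{Vig80,Sun85}. In fact a single
spectrum can be shared by $v^{c\log v}$ of them, by work of Brooks, Gornet and
Gustafson \cite{BGG98} and McReynolds \cite{McR14}. In higher rank,
Belolipetsky and Linowitz \cite{BL17} found isospectral families whose growth
comes close to that of the total number of manifolds. In the other direction,
Parlier \cite{Par18}, improving on Buser \cite{Bus92}, showed that an
isospectral family of hyperbolic surfaces of genus $g$ has at most $g^{154g}$
members. This gives no information here, as there are only $g^{(2+o(1))g}$
arithmetic surfaces of genus $g$ \cite{BGLS10}. The rigidity theorems of
Wolpert \cite{Wol79} and Pesce \cite{Pes97} concern generic metrics and do not
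apply to a prescribed one.

The proof begins by periodizing the heat kernel of an infinite covering of $M$
and taking a Laplace transform. This is the procedure of McKean \cite{McK72}
for Riemann surfaces, carried out for regular graphs in \cite{CJK15}. As in
Sunada's work \cite{Sun85}, a finite covering enters the resulting formula
only through numbers of fixed points. These are weighted by orbital integrals
of a Green function, which we cannot compute. We prove instead two qualitative
properties of the weights: inserting letters into a word makes its weight much
smaller, and there are two long words that can be exchanged with almost no
effect. With these words we build coverings in which many closed paths of
comparable weight are counted with prescribed, widely separated
multiplicities. The multiplicities spell out a list of permutations.

Thus, up to the constant in the exponent, hyperbolic manifolds have as many
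spectra as their number allows. We do not determine that constant. In
particular we do not show that arithmetic surfaces of genus $g$ have
$g^{(2+o(1))g}$ spectra.

\section{Preliminaries}

\subsection{Words}

Let $W$ be the free product of six groups of order two. Their generators
\[
\sigma_1,\ \sigma_2,\ \sigma_3,\ \sigma_4,\ \tau,\ \rho
\]
are called \emph{letters}. The Cayley graph of $W$ is the $6$-regular tree. A
word is \emph{reduced} if no two consecutive letters are equal. We identify
$w\in W$ with the reduced word representing it and write $|w|$ for its length.
A product $uv$ is called reduced if $|uv|=|u|+|v|$, and similarly for more
factors. A reduced word of length at least two is \emph{cyclically reduced} if
its first and last letters differ. Apart from the classes of $1$ and of the
letters, each conjugacy class contains a cyclically reduced word, which is
unique up to cyclic rotation.

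\subsection{Heat kernels and Green functions on coverings}

Let $N$ be any connected Riemannian covering of $M$, with non-negative
Laplacian $\Delta$ and heat kernel $K_N$. Lower bounds for the Ricci curvature
and the injectivity radius of $M$ hold also for $N$. The upper bound of Li and
Yau \cite{LY86} and the lower bound of Cheeger and Yau \cite{CY81} therefore
give a constant $C$, depending only on $M$, such that, with $r=\dist(x,y)$,
\begin{align}
K_N(t,x,y)&\leq C(1+t^{-d/2})\,e^{Ct-r^2/(5t)} &&\text{for all }t>0,
\label{eq:upper}\\
K_N(t,x,y)&\geq C^{-1} &&\text{if }r^2\leq t\leq1.\label{eq:lower}
\end{align}
We also use the gradient estimate of Cheng and Yau \cite{CY75}. If $u$ is a
positive harmonic function on a ball of radius $\delta\leq1$ in a complete
manifold, then $|\nabla\log u|\leq C/\delta$ at the centre, where $C$ depends
only on the dimension and a lower Ricci bound.

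For a large real parameter $s$ put
\[
G(x,y)=\int_0^\infty e^{-s^2t}K_N(t,x,y)\,dt.
\]
This Green function is positive, symmetric and invariant under isometries.
Away from $y$ it satisfies $(\Delta+s^2)G(\cdot,y)=0$, and it tends to
$+\infty$ at $y$. The dependence on $s$ will not be shown in the notation.

\begin{prop}\label{pro:green}
There are constants $C_0,s_0\geq1$, depending only on $M$, such that the
following hold for $s\geq s_0$, where $r=\dist(x,y)$.
\begin{itemize}
\item[(a)] If $r\geq1/s$, then $|\nabla_x\log G(x,y)|\leq C_0s$.
\item[(b)] If $r\leq1/s$, then $G(x,y)\geq(C_0s^2)^{-1}$.
\item[(c)] If $r\geq1$, then $e^{-C_0sr}\leq G(x,y)\leq e^{-sr/4}$.
\item[(d)] If $r\geq1$, then $\int_NG(x,z)G(z,y)\,dz\leq2r\,G(x,y)$.
\end{itemize}
\end{prop}

\begin{proof}
The function $(z,\theta)\mapsto G(z,y)\cos(s\theta)$ is positive and harmonic
on the open ball of radius $1/s$ about $(x,0)$ in $N\times\mathbb R$, so the
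gradient estimate gives (a). For (b), integrate \eqref{eq:lower} over
$s^{-2}\leq t\leq2s^{-2}$.

The lower bound in (c) follows from (b) by integrating (a) along a minimizing
geodesic and enlarging $C_0$. For the upper bound, note that
$s^2t/4+r^2/(10t)\geq sr/4$. If $s^2\geq2C$ and $r\geq1$, then
\eqref{eq:upper} gives
\[
G(x,y)\leq e^{-sr/4}\int_0^\infty C(1+t^{-d/2})\,e^{-s^2t/4-1/(10t)}\,dt,
\]
and the integral tends to $0$ as $s\to\infty$.

By the semigroup property, the integral in (d) equals
$\int_0^\infty te^{-s^2t}K_N(t,x,y)\,dt$. The range $t\leq r$ contributes at
most $rG(x,y)$. For large $s$, the range $t\geq r$ contributes at most
$e^{-s^2r/2}$ by \eqref{eq:upper}, and this is at most $G(x,y)$ by (c).
\end{proof}

\subsection{A comparison principle}

We say that a compact set $Z\subset N$ \emph{separates} $x$ from $y$ if every
path from $x$ to $y$ meets $Z$. This includes the case in which one of the two
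points lies in $Z$.

\begin{prop}\label{pro:comparison}
Let $Z$ be compact, let $y\notin Z$, and let $H$ be a finite linear
combination, with positive coefficients, of functions $G(\cdot,z)$. If
$G(\cdot,y)\leq H$ on $Z$, then $G(x,y)\leq H(x)$ whenever $Z$ separates $x$
from $y$.
\end{prop}

\begin{proof}
We may assume $x\notin Z$. Let $U$ be the component of $N\setminus Z$
containing $x$, so that $y\notin\overline U$. The function $u=G(\cdot,y)-H$ is
continuous from $\overline U$ to $[-\infty,\infty)$ and non-positive on
$\partial U$. Its positive part tends to $0$ at infinity by Proposition
\ref{pro:green}(c). If $u(x)>0$, then $u$ attains a positive maximum at a
point of $U$ that is not a pole of $H$. At that point $\Delta u\geq0$, which
contradicts $\Delta u=-s^2u$.
\end{proof}

\subsection{A covering modelled on a regular tree}

From now on $\pi_1(M)$ is assumed to be large.

\begin{prop}\label{pro:tree}
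There is a constant $D\geq1$ with the following property. For every
$\lambda\geq1$ there are a connected Riemannian covering $N$ of $M$, a free
action of $W$ on $N$ by deck transformations with compact quotient, and a
non-empty compact set $Q\subset N$, such that
\begin{itemize}
\item[(i)] $\dist(p,p')\leq D$ for all $p,p'\in Q$;
\item[(ii)] $\dist(Q,wQ)\geq\lambda|w|$ for all $w\in W$;
\item[(iii)] if the product $uv$ is reduced, then $Q$ separates every point of
$u^{-1}Q$ from every point of $vQ$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a finite connected covering $M_0$ of $M$ whose fundamental group maps
onto the free group of rank six. Let $\mathcal B$ be a bouquet of six oriented
circles of length one, coloured by the six letters. The surjection is induced
by a Lipschitz map $\varphi:M_0\to\mathcal B$, say with constant $L_0$.

For a connected covering graph $\mathcal C$ of $\mathcal B$, the fibre product
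$N(\mathcal C)=M_0\times_{\mathcal B}\mathcal C$ is a covering of $M_0$. It is
connected because $\varphi_*$ is onto, and the projection
$N(\mathcal C)\to\mathcal C$ is $L_0$-Lipschitz. The fibre over a vertex is
compact and non-empty. When $\mathcal C$ is the universal covering, these
fibres are permuted transitively by isometries, so their diameters in
$N(\mathcal C)$ are bounded by some $D\geq1$. Covering projections map fibres
onto fibres and do not increase distances. Hence the same $D$ works for every
$\mathcal C$.

Now take an integer $\Lambda\geq\lambda L_0$. In the Cayley tree of $W$,
replace each edge $\{g,g\sigma\}$, where $\sigma$ is a letter, by an oriented
cycle of $2\Lambda$ edges of colour $\sigma$ on which $g$ and $g\sigma$ are
antipodal. At each of the other $2\Lambda-2$ vertices of the cycle attach five
oriented loops with the remaining colours. In the resulting graph $\mathcal C$
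every vertex has one incoming and one outgoing edge of each colour, so
$\mathcal C$ covers $\mathcal B$. Left translation extends to a free action of
$W$ on $\mathcal C$ by deck transformations, with finite quotient.

Let $N=N(\mathcal C)$, and let $Q$ be the fibre over the vertex $1$. Then (i)
holds. The distance in $\mathcal C$ from $1$ to $w$ is $\Lambda|w|$, which
gives (ii). If $uv$ is reduced, every path in $\mathcal C$ from $u^{-1}$ to
$v$ passes through $1$, which gives (iii).
\end{proof}

Since $C_0$ and $D$ do not depend on $\lambda$, we may set
\[
C_1=2C_0D,\qquad\lambda=4(4C_1+1).
\]
We fix the corresponding $N$ and $Q$, a point $o\in Q$, and the finite
covering $M_1=W\backslash N$ of $M$. In what follows $s$ is always
sufficiently large in terms of these data, and $C$ denotes constants depending
only on them. Note that $\lambda\geq D+4$.

Three simple facts will be used repeatedly. First, $\dist(p,wp')\leq C|w|$ for
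$p,p'\in Q$ and $w\neq1$, by the triangle inequality. Second, for
$0<\delta\leq1$ the set $Q$ has a $\delta$-net of at most $C\delta^{-d}$
points, by comparing volumes. Third, a minimizing geodesic between two points
of $Q$ stays at distance at least $\lambda-D\geq1$ from $wQ$ when $w\neq1$.
So Proposition \ref{pro:green}(a) gives
\begin{equation}\label{eq:lipschitz}
\left|\log\frac{G(p_1,wp_1')}{G(p_2,wp_2')}\right|
\leq C_0s\bigl(\dist(p_1,p_2)+\dist(p_1',p_2')\bigr)\leq C_1s
\qquad(p_i,p_i'\in Q,\ w\neq1).
\end{equation}

\section{Heat traces of finite coverings}

\subsection{Periodization and the Laplace transform}

Let $\Omega$ be a finite set with a right action of $W$, and let
$\fix_\Omega(w)$ be the number of fixed points of $w$. The quotient $M_\Omega$
of $\Omega\times N$ by the relations $(\omega w,x)\sim(\omega,wx)$ is a
Riemannian covering of $M_1$ of degree $|\Omega|$. It is connected if the
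action is transitive. On the diagonal, at the class of $(\omega,x)$, its heat
kernel is the sum of $K_N(t,x,wx)$ over those $w$ that fix $\omega$. If
$\mathcal F$ is a bounded fundamental domain for $W$ in $N$, we obtain
\[
\operatorname{Tr}e^{-t\Delta_{M_\Omega}}
=\sum_{w\in W}\fix_\Omega(w)\int_{\mathcal F}K_N(t,x,wx)\,dx.
\]
Remove the term $w=1$ and take the Laplace transform:
\[
\Phi_\Omega(s)=\int_0^\infty e^{-s^2t}\left(\operatorname{Tr}
e^{-t\Delta_{M_\Omega}}-|\Omega|\int_{\mathcal F}K_N(t,x,x)\,dx\right)dt.
\]
For sets $\Omega$ of a given size, $\Phi_\Omega(s)$ depends only on the
spectrum of $M_\Omega$. Grouping the terms by conjugacy class gives
\begin{equation}\label{eq:trace}
\Phi_\Omega(s)=\sum_{[w]\neq[1]}\fix_\Omega(w)\,\kappa(w),\qquad
\kappa(w)=\sum_{w'\in[w]}\int_{\mathcal F}G(x,w'x)\,dx
=\int_{W_w\backslash N}G(x,wx)\,dx,
\end{equation}
where $W_w$ is the centralizer of $w$. All terms are non-negative. For
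$x\in\mathcal F$ and $w\neq1$, the distance from $x$ to $wx$ is bounded away
from zero and is at least $\lambda|w|-C$. The series therefore converges for
large $s$, by Proposition \ref{pro:green}(c).

\subsection{Bounds for the orbital integrals}

For $w\neq1$ define the \emph{weight} of $w$ by
\[
\beta(w)=\max_{p\in Q}G(p,wp).
\]

\begin{prop}\label{pro:orbital}
For every cyclically reduced word $w$,
\[
C^{-1}s^{-d}\beta(w)\leq\kappa(w)\leq Cs^{d+2}|w|\,\beta(w).
\]
\end{prop}

\begin{proof}
Let $p\in Q$ realize $\beta(w)$. The ball of radius $1/s$ about $p$ embeds in
$W_w\backslash N$ and has volume at least $C^{-1}s^{-d}$. On it
$G(x,wx)\geq e^{-2C_0}\beta(w)$, by Proposition \ref{pro:green}(a). This gives
the lower bound.

Let $X$ be the closed set of points $x$ that $Q$ separates from $wx$. We claim
that $X$ meets every orbit of $\langle w\rangle$. Given $x$, join it to $o$ by
a path. For large $j$ the translates of this path by $w^{\pm j}$ miss $Q$.
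Since $w^jw^j$ is reduced, $Q$ separates $w^{-j}o$ from $w^jo$, hence
$w^{-j}x$ from $w^jx$. It must then separate two consecutive points of the
orbit, as claimed. Since $\langle w\rangle\subset W_w$, it follows that
\begin{equation}\label{eq:slab}
\kappa(w)\leq\int_XG(x,wx)\,dx.
\end{equation}

Let $\{p_i\}$ be a $(1/s)$-net in $Q$ with at most $Cs^d$ points. If
$\dist(y,Q)\geq2$, then parts (a) and (b) of Proposition \ref{pro:green},
applied with a net point nearest to $z$, give
\begin{equation}\label{eq:cut}
G(z,y)\leq C_0e^{C_0}s^2\sum_iG(z,p_i)G(p_i,y)
\end{equation}
for all $z\in Q$. By Proposition \ref{pro:comparison}, the inequality holds
whenever $Q$ separates $z$ from $y$. Both sides are symmetric in $z$ and $y$,
so it is enough that one of these two points has distance at least $2$ from
$Q$. This is the case for the pair $x,wx$, because $\dist(Q,wQ)\geq4$.

We may therefore insert \eqref{eq:cut} into \eqref{eq:slab}. Substituting
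$z=wx$ and using Proposition \ref{pro:green}(d), we get
\[
\kappa(w)\leq Cs^2\sum_i\int_NG(p_i,z)G(z,wp_i)\,dz
\leq Cs^{d+2}|w|\,\beta(w).\qedhere
\]
\end{proof}

\subsection{Inserting letters}

The first step of the next proof is an elementary case of Ancona's
inequalities \cite{Anc87}, with the dependence on $s$ made explicit.

\begin{prop}\label{pro:insertion}
Let $w$ and $w_0$ be non-empty reduced words. Suppose that $w_0$ is obtained
from $w$ by deleting $\nu\geq1$ letters, not necessarily consecutive. Then
\[
\beta(w)\leq e^{-\nu s}\beta(w_0).
\]
\end{prop}

\begin{proof}
Put $\gamma(u)=G(o,uo)$ for $u\neq1$, and $\gamma(1)=1$. We first show that
\begin{equation}\label{eq:mult}
e^{-C_1s}\gamma(u)\gamma(v)\leq\gamma(uv)\leq e^{C_1s}\gamma(u)\gamma(v)
\qquad\text{if $uv$ is reduced.}
\end{equation}
We may assume $u,v\neq1$. Let $x=u^{-1}o$ and $y=vo$, and let $Z$ be the
sphere of radius $D$ about $o$. The closed ball of that radius contains $Q$,
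and $x,y$ lie at distance at least $1$ from it. Thus $Z$ separates $x$ from
$o$ and, by Proposition \ref{pro:tree}(iii), from $y$. On $Z$, Proposition
\ref{pro:green} gives
\[
e^{-C_0Ds}\leq\frac{G(\cdot,y)}{\gamma(v)}\leq e^{C_0Ds},\qquad
e^{-C_0Ds}\leq G(\cdot,o)\leq1.
\]
Hence on $Z$ we have
\[
G(\cdot,y)\leq e^{C_1s}\gamma(v)G(\cdot,o),\qquad
G(\cdot,o)\leq e^{C_1s}\gamma(v)^{-1}G(\cdot,y).
\]
By Proposition \ref{pro:comparison} both inequalities hold at $x$, and this is
\eqref{eq:mult}.

Write $w=u_0z_1u_1\cdots z_\nu u_\nu$ and $w_0=u_0u_1\cdots u_\nu$, where the
$z_i$ are letters and some $u_i$ may be empty. Apply \eqref{eq:mult} $2\nu$
times to $w$ and $\nu$ times to $w_0$. Since
$\gamma(z_i)\leq e^{-\lambda s/4}$, we find
\[
\gamma(w)\leq e^{(3C_1-\lambda/4)\nu s}\gamma(w_0)
=e^{-(C_1+1)\nu s}\gamma(w_0).
\]
Finally, $\beta(w)\leq e^{C_1s}\gamma(w)$ by \eqref{eq:lipschitz}, and
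$\gamma(w_0)\leq\beta(w_0)$.
\end{proof}

\subsection{Two interchangeable words}

\begin{prop}\label{pro:exchange}
For every large integer $s$ there are distinct reduced words $A,B$ of length
$3s^{4d+1}$ in the letters $\sigma_1,\dots,\sigma_4$, both beginning with
$\sigma_1$ and ending with $\sigma_2$, such that
\[
e^{-1/s}\leq\frac{\beta(uAv)}{\beta(uBv)}\leq e^{1/s}
\]
whenever the product $uAv$ is reduced. The same holds for the pair
$A^{-1},B^{-1}$.
\end{prop}

\begin{proof}
Let $\ell=s^{4d+1}$. Consider the $2^\ell$ products of $\ell$ factors, each
equal to $\sigma_1\sigma_3\sigma_2$ or $\sigma_1\sigma_4\sigma_2$. To such a
word $w$ associate the function $F_w(p,p')=\log G(p,wp')$ on $Q\times Q$. By
Proposition \ref{pro:green}(c) its values lie in $[-Cs\ell,0]$.

Divide this range into intervals of length at most $1/(5s)$, and choose a
$(5C_0s^2)^{-1}$-net in $Q$ with at most $Cs^{2d}$ points. For each pair of
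net points, record the interval containing the value of $F_w$. The number of
possible records is at most
\[
(Cs^2\ell)^{Cs^{4d}}<2^\ell.
\]
So two distinct words $A,B$ have the same record. By \eqref{eq:lipschitz},
$|F_A-F_B|\leq1/(5s)+4/(5s)=1/s$ on all of $Q\times Q$.

Suppose that $uAv$, and hence $uBv$, is reduced. Fix $p\in Q$. For every
$p'\in Q$ we have $G(\cdot,Ap')\leq e^{1/s}G(\cdot,Bp')$ on $Q$, and $Q$
separates $u^{-1}p$ from $Ap'$. By Proposition \ref{pro:comparison} the
inequality holds at $u^{-1}p$. Using symmetry and invariance, this says that
\[
G\bigl(p',(uA)^{-1}p\bigr)\leq e^{1/s}G\bigl(p',(uB)^{-1}p\bigr)
\qquad\text{for all }p'\in Q.
\]
Now $Q$ separates $vp$ from $(uA)^{-1}p$. A second application of Proposition
\ref{pro:comparison} lets us replace $p'$ by $vp$, giving
$G(p,uAvp)\leq e^{1/s}G(p,uBvp)$. Take the maximum over $p$, and then exchange
the roles of $A$ and $B$. The last assertion follows from
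$\beta(w^{-1})=\beta(w)$.
\end{proof}

\section{Counting spectra}

\subsection{Construction of the coverings}

Let $n$ be large. Let $q$ be the largest power of two with $q^{16d+10}\leq n$,
and put
\[
s=q^4,\qquad h=\log_2(2q),\qquad m=h+q^3.
\]
Let $A,B$ be the words of Proposition \ref{pro:exchange} for this $s$, and
write $\{A,B\}^m$ for the set of the $2^m$ products of $m$ factors $A$ or $B$.
These are reduced words of length $L=m|A|$. Define
\[
m_i=qi,\qquad m_{q+j}=q^2j\qquad(0\leq i,j<q).
\]
We construct a graph on $n$ vertices in three steps.

\medskip\noindent\emph{Step 1.}
Take a binary tree of depth $h$ with root $\omega_0$, directed away from the
root. Label the two edges leaving each non-leaf vertex by $A$ and $B$, and
number the leaves $0,\dots,2q-1$. To the leaf $i$ attach a directed chain of
$q^3$ links. Each of the first $m_i$ links consists of two parallel edges
labelled $A$ and $B$. Each remaining link is a single edge labelled $A$. Call
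the end $T_i$ of this chain a \emph{terminal}. Let $U_i\subset\{A,B\}^m$ be
the set of labels of directed paths from $\omega_0$ to $T_i$. These sets are
disjoint, $|U_i|=2^{m_i}$, and
\begin{equation}\label{eq:sizes}
|U_i|\,|U_{q+j}|=2^{q(i+qj)}\qquad(0\leq i,j<q).
\end{equation}

\medskip\noindent\emph{Step 2.}
We subdivide and fold, in the manner of Stallings \cite{Sta83}. Write
$A=\xi A'\eta$ and $B=\xi B'\eta$, where $\xi$ is the longest common prefix
and $\eta$ the longest common suffix. All four words $\xi,\eta,A',B'$ are
non-empty, and $A',B'$ differ in their first letters and in their last
letters. Replace each edge by a path whose edges are coloured by the
successive letters of its label. When two such paths leave the same vertex,
identify their initial segments spelling $\xi$. When two enter the same
vertex, identify their final segments spelling $\eta$.

In the resulting undirected graph $\Gamma$, no vertex meets two edges of the
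same colour. Define the \emph{level} of a vertex as its distance from
$\omega_0$. Edges join consecutive levels, and the vertices of level $L$ are
the terminals. The graph $\Gamma$ is a tree in which certain disjoint
unbranched segments have been doubled. Thus the simple paths from $\omega_0$
to $T_i$ rise in level at each step, and they spell exactly the words of
$U_i$. As $|A|=3q^{16d+4}$, the number $n_0$ of vertices of $\Gamma$ satisfies
\[
n_0\leq(4q+4q^4)|A|\leq24n/q^2.
\]

\medskip\noindent\emph{Step 3.}
Let $R=\lfloor(n-n_0-1)/(2q)\rfloor$. To each $T_i$ attach a path of length
$R$ coloured $\sigma_1,\sigma_2,\sigma_1,\dots$. Its $k$-th new vertex is
denoted by $(i,k)$ and has level $L+k$. Let $c_k$ be the word formed by the
first $k$ colours of this path. To $\omega_0$ attach a path of length
$n-n_0-2qR\geq1$ coloured $\sigma_2,\sigma_1,\sigma_2,\dots$. Give its new
vertices the levels $-1,-2,\dots$, and call the first of them $\omega_1$.

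\medskip
We now have a connected graph with exactly $n$ vertices, in which no vertex
meets two edges of the same colour. Let each of $\sigma_1,\dots,\sigma_4$
exchange the two ends of every edge of its colour and fix the other vertices.
The remaining two letters act according to a list $\pi=(\pi_1,\dots,\pi_R)$ of
permutations of $\{0,\dots,q-1\}$ and a parameter $\varepsilon\in\{0,1\}$:
\begin{itemize}
\item $\tau$ exchanges $(i,k)$ and $(q+\pi_k(i),k)$ for $0\leq i<q$ and
$1\leq k\leq R$, and fixes all other vertices;
\item $\rho$ is the identity if $\varepsilon=0$, and the transposition of
$\omega_0$ and $\omega_1$ if $\varepsilon=1$.
\end{itemize}
This defines a transitive right $W$-set $\Omega(\pi,\varepsilon)$ of size $n$.
Every letter changes the level by at most one, and $\tau$ preserves it.

\subsection{Closed walks that distinguish two lists}

Fix two different lists $\pi,\pi'$, and let $k$ be the least index with
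$\pi_k\neq\pi_k'$. Consider the class function
\[
E=\fix_{\Omega(\pi,0)}-\fix_{\Omega(\pi,1)}
-\fix_{\Omega(\pi',0)}+\fix_{\Omega(\pi',1)}.
\]
It satisfies $|E|\leq2n$. For $0\leq i,j<q$ put
\[
e_{ij}=\mathbf 1[\pi_k(i)=j]-\mathbf 1[\pi_k'(i)=j].
\]
These numbers lie in $\{0,\pm1\}$ and are not all zero. We call the words
\[
w_{u,v}=\rho\,u\,c_k\,\tau\,c_k^{-1}v^{-1},\qquad u,v\in\{A,B\}^m,
\]
\emph{principal}. They are cyclically reduced, of length $l=2(L+k)+2\leq2n$.
No two of them are conjugate, because each contains $\rho$ only once.

\begin{prop}\label{pro:walks}
\leavevmode
\begin{itemize}
\item[(a)] Every conjugacy class on which $E\neq0$ contains a cyclically
reduced word from which a principal word is obtained by deleting $\nu\geq0$
letters.
\item[(b)] If $u\in U_i$ and $v\in U_{q+j}$ with $0\leq i,j<q$, then
$E(w_{u,v})=E(w_{v,u})=e_{ij}$. On all other principal words $E$ vanishes.
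\end{itemize}
\end{prop}

\begin{proof}
The fixed points of a word $w=z_1\cdots z_r$ correspond to the sequences of
vertices $x_0,x_1,\dots,x_r=x_0$ with $x_{i-1}z_i=x_i$ for all $i$. For a
given sequence, the indicator of this condition is a product of three factors.
The first concerns the letters $\sigma_1,\dots,\sigma_4$ and is the same for
all four actions. The second concerns $\rho$ and depends only on
$\varepsilon$. The third concerns $\tau$ and depends only on the list. The
contribution of the sequence to $E(w)$ is therefore the first factor, times
the difference of the two values of the second, times the difference of the
two values of the third. It vanishes unless the sequence
\begin{enumerate}
\item is a closed walk for at least one of the four actions,
\item has a $\rho$-step starting at $\omega_0$ or $\omega_1$, and
\item has a $\tau$-step at level at least $L+k$.
\end{enumerate}

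(a) By conditions 2 and 3, $E$ vanishes on $1$ and on the letters. So a class
with $E\neq0$ contains a cyclically reduced word $w$. Take a contributing
sequence for $w$, and rotate both so that the first step is the $\rho$-step in
condition 2. Then $x_0,x_1\in\{\omega_0,\omega_1\}$.

Follow the walk from $x_1$ to the $\tau$-step in condition 3. It must visit
$\omega_0$ and then a terminal. Consider the portion between its last visit to
$\omega_0$ before it first reaches a terminal, and that terminal. Every step
of this portion is either stationary or runs along an edge of $\Gamma$.
Erasing stationary steps and loops leaves a simple path from $\omega_0$ to a
terminal. Hence the letters of this portion contain some $u\in\{A,B\}^m$ as a
subsequence. Afterwards the walk climbs from level $L$ to level $L+k$. The
steps at which it first reaches the levels $L+1,\dots,L+k$ spell $c_k$.

Since all letters act as involutions, the same argument applies to the walk
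read backwards from $x_r=x_0$ to the $\tau$-step. It produces a subsequence
$vc_k$ of the reversed word. Thus $w$ contains $w_{u,v}$ as a subsequence.

(b) In a contributing sequence for $w_{u,v}$, the vertices $x_0,x_1$ have
level at most $0$, and the $\tau$-step has level at least $L+k$. Only $L+k$
steps are available for the ascent, and $L+k$ for the descent. So
$x_0=x_1=\omega_0$, which forces $\varepsilon=0$, and the walk rises at every
step of the ascent and falls at every step of the descent. It follows that
$u\in U_i$ and $v\in U_{i'}$ for some $0\leq i,i'<2q$, that the sequence is
unique, and that its $\tau$-step goes from $(i,k)$ to $(i',k)$. Its
contribution is the indicator that $\tau$ exchanges these two vertices for
$\pi$, minus the same indicator for $\pi'$. This is the assertion.
\end{proof}

\subsection{Recovering the permutations}

\begin{prop}\label{pro:injective}
For all sufficiently large $n$, and with $s=q^4$, the map
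\[
\pi\longmapsto\Phi_{\Omega(\pi,0)}(s)-\Phi_{\Omega(\pi,1)}(s)
\]
is injective.
\end{prop}

\begin{proof}
Let $\pi\neq\pi'$ and keep the notation above. By \eqref{eq:trace}, we must
show that $\sum_{[w]\neq[1]}E(w)\kappa(w)\neq0$. Write this sum as $P+P'$,
where $P$ is the contribution of the classes of principal words. All estimates
below are uniform in $\pi$, $\pi'$ and $k$. We use that
$s^{d+2}=q^{4d+8}=o(n)$ and $n<(2q)^{16d+10}$.

Let $\beta_0$ be the weight of the principal word with $u=v=A^m$. Every
principal word is obtained from this one by at most $2m$ exchanges of the kind
in Proposition \ref{pro:exchange}. Since $2m/s\leq4/q$, for large $n$ we have
\begin{equation}\label{eq:equal}
\beta_0/2\leq\beta(w_{u,v})\leq2\beta_0\qquad\text{for all }u,v.
\end{equation}
Proposition \ref{pro:orbital} then gives
$\beta_0/n\leq\kappa(w_{u,v})\leq n^2\beta_0/2$. By Proposition
\ref{pro:walks}(b),
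\[
P=\sum_{0\leq i,j<q}e_{ij}P_{ij},\qquad
P_{ij}=\sum_{u\in U_i}\ \sum_{v\in U_{q+j}}
\bigl(\kappa(w_{u,v})+\kappa(w_{v,u})\bigr),
\]
and \eqref{eq:sizes} shows that
\[
2^{q(i+qj)}\beta_0/n\leq P_{ij}\leq2^{q(i+qj)}n^2\beta_0.
\]
The integers $i+qj$ are distinct. Let $\mu$ be the largest of them for which
$e_{ij}\neq0$. Since $2^q$ grows faster than any power of $n$, for large $n$
we obtain
\begin{equation}\label{eq:main}
|P|\geq2^{q\mu}\beta_0\Bigl(\frac1n-n^2\sum_{r\geq1}2^{-qr}\Bigr)
\geq\frac{\beta_0}{2n}.
\end{equation}

By Proposition \ref{pro:walks}(a), each class contributing to $P'$ contains a
cyclically reduced word $w$ obtained by inserting $\nu\geq1$ letters into a
principal word. For given $\nu$, the number of such words is at most
\[
4^m\binom{l+\nu}{\nu}6^\nu\leq4^m\bigl(6(l+1)\bigr)^\nu\leq4^m(18n)^\nu.
\]
For each of them, Propositions \ref{pro:orbital} and \ref{pro:insertion}
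together with \eqref{eq:equal} give
\[
\kappa(w)\leq2Cs^{d+2}(l+\nu)e^{-\nu s}\beta_0\leq n^2\nu e^{-\nu s}\beta_0.
\]
As $|E|\leq2n$, it follows that
\[
|P'|\leq2n^3\,4^m\beta_0\sum_{\nu\geq1}\nu\,(18ne^{-s})^\nu
\leq72\,n^4\,4^me^{-s}\beta_0.
\]
Here $m\leq2q^3$ and $s=q^4$, while $n$ is bounded by a fixed power of $2q$.
Hence $|P'|<\beta_0/(2n)$ for large $n$. In view of \eqref{eq:main},
$P+P'\neq0$.
\end{proof}

\subsection{Coverings of a fixed manifold}

Let $S$ be the number of distinct spectra among the connected $n$-sheeted
coverings $M_{\Omega(\pi,\varepsilon)}$ of $M_1$. By Proposition
\ref{pro:injective}, the ordered pair formed by the spectra of
$M_{\Omega(\pi,0)}$ and $M_{\Omega(\pi,1)}$ determines $\pi$. Therefore
$S^2\geq(q!)^R$. As $n\to\infty$ we have $qR\sim n/2$ and
$\log q\sim(\log n)/(16d+10)$, so
\[
\log S\geq(1-o(1))\,\frac{n\log n}{64d+40}.
\]
Since $64d+40<100d$ for $d\geq2$, the first assertion of Theorem
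\ref{thm:covers} follows.

The degree of $M_1$ over $M$ is fixed, so this also gives the lower bound
$n^{cn}$ for $M$. If $\pi_1(M)$ has $r$ generators, it has at most $(j!)^r$
actions on a set of $j$ points. Thus $M$ has at most $n(n!)^r$ coverings of
degree at most $n$, which gives the upper bound and completes the proof of
Theorem \ref{thm:covers}.

\subsection{Hyperbolic manifolds and Selberg zeta functions}

In every dimension $d\geq2$ there is a closed arithmetic hyperbolic manifold
with large fundamental group. This is clear for $d=2$, and is a theorem of
Lubotzky \cite{Lub96} in general. Passing to a double covering if necessary,
we may take it to be orientable. Its finite coverings are again orientable,
arithmetic and hyperbolic. Theorem \ref{thm:covers}, with
$n=\lfloor v/\operatorname{vol}(M_1)\rfloor$, gives
$S_d^{ar}(v)\geq v^{av}$ for some $a>0$ and all large $v$.

The number of spectra is at most the number of isometry classes. For $d\geq4$
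the latter is at most $v^{bv}$ by \cite{BGLM02}. For $d=2,3$ we use
\cite[Theorem 1.1]{BGLS10}: a simple Lie group of real rank one has at most
$v^{bv}$ conjugacy classes of arithmetic lattices of covolume at most $v$, for
large $v$. Theorem \ref{thm:hyperbolic} is now established. The proof shows
that its lower bound is already reached within one commensurability class.

Finally, a closed orientable hyperbolic surface of genus $g$ has area
$4\pi(g-1)$. By Huber's theorem, its Laplace spectrum and its length spectrum
determine each other \cite[Chapter 9]{Bus92}. The length spectrum is in turn
equivalent to the Selberg zeta function, through the Euler product. So
Corollary \ref{cor:zeta} is the case $d=2$ of Theorem \ref{thm:hyperbolic}.

\end{document}
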